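# Exact asymptotics across the pre-freezing and freezing transitions of log-correlated Gibbs measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z_\varepsilon(\beta)$ be the partition function of a log-correlated Gaussian field in $\mathbb R^d$, cut off at scale $\varepsilon$. Wong determined $\mathbb E[Z_\varepsilon(q\beta)/Z_\varepsilon(\beta)^q]$, for $q>1$, up to a factor $\varepsilon^{o(1)}$. We determine it up to a factor $1+o(1)$, in every dimension and at every temperature, including both transition points. The result covers all mollifications, by bounded compactly supported densities, of fields with covariance $-\log|x-y|+g(x,y)$ and $g$ continuous. Under Wong's original hypothesis we determine the same quantity up to bounded factors. This proves the logarithmic corrections predicted by Cao, Le Doussal, Rosso and Santachiara. We also obtain a universal crossover function at the pre-freezing point, and a Beta law for the mass of the peak responsible for pre-freezing.

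## 1. Introduction

### 1.1 Setting

Let $D=[-1,1]^d$, $D'=[-2,2]^d$ and $\varepsilon=e^{-t}$. For large $t$, let $X_t$ be a centred measurable Gaussian field on $D'$ with continuous covariance $K_t$. We use two hypotheses, both uniform in $x,y\in D'$ as $t\to\infty$.

**(H0)** $K_t(x,y)=-\log(|x-y|+e^{-t})+O(1)$.

**(H1)** $K_t(x,y)=-\log(|x-y|+e^{-t})+g(x,y)+h(e^t(x-y))+o(1)$, where $g$ and $h$ are continuous and $h$ vanishes at infinity.

(H0) is the hypothesis of [W]. (H1) holds when a field with covariance $-\log|x-y|+g(x,y)$ on a neighbourhood of $D'$ is mollified at scale $\varepsilon$ by a bounded, compactly supported probability density $\varphi$. In that case
$$h(z)=\log(1+|z|)-\iint\log|z-v+v'|\,\varphi(v)\varphi(v')\,dv\,dv'.$$

For $\beta,q>0$, define the partition function, the Gibbs measure and the annealed participation ratio by
$$Z_t(\beta)=\int_De^{\beta X_t(x)}dx,\qquad \mu_t(dx)=\frac{e^{\beta X_t(x)}\mathbf 1_D(x)\,dx}{Z_t(\beta)},\qquad P_q(t)=e^{-d(q-1)t}\,\mathbb E\Big[\frac{Z_t(q\beta)}{Z_t(\beta)^q}\Big].$$
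Put $\beta_c=\sqrt{2d}$ and
$$Q=\begin{cases}\frac\beta2+\frac d\beta,&\beta\le\beta_c,\\ \beta_c,&\beta>\beta_c,\end{cases}\qquad a=\frac Q\beta,\qquad \Delta=\frac{Q^2}2-d,\qquad \kappa=\begin{cases}0,&\beta<\beta_c,\\ \frac12,&\beta=\beta_c,\\ \frac{3\beta}{2\beta_c},&\beta>\beta_c.\end{cases}$$
The pre-freezing transition occurs at $q=a$.

### 1.2 Previous results

Fyodorov [F] predicted the exponential rate of $P_q(t)$. Wong [W] proved it for $q>1$ in every dimension.

For $\beta<\beta_c$, Cao, Le Doussal, Rosso and Santachiara [CLRS] predicted the correction factors $1$, $t^{-1/2}$ and $t^{-3/2}$ for $q<a$, $q=a$ and $q>a$ respectively. This is left open in [W]. A heuristic extension to low temperature appears in [CFL, Appendix A].

The closest rigorous results that I know are the following.

* Chataignier and Pain [CP] studied the mean overlap of branching Brownian motion, a tree analogue of $q=2$, for $\beta<\beta_c$. They found an asymptotic equivalent before the pre-freezing threshold. At and beyond it they found the factors $t^{-1/2}$ and $t^{-3/2}$, up to multiplicative constants.
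* For the subcritical chaos of the planar free field, the same powers arise in Liouville theory, for insertions at the Seiberg bound [DKRV] and for merging insertions [KRV]. Baverez and Wong [BW] obtained exact asymptotics for negative moments of the limiting chaos with merging insertions.
* For $\beta>\beta_c$, the limiting Gibbs measure is known to be atomic with Poisson–Dirichlet weights for several classes of fields [AZ, MRV, BL, BH].

### 1.3 Results

Set
$$R_q(t)=\begin{cases}e^{-\Delta t+\beta^2(a-q)^2t/2}\;t^{\kappa q},&0<q<a,\\ e^{-\Delta t}\,t^{\kappa a-1/2},&q=a,\\ e^{-\Delta t}\,t^{\kappa a-3/2},&q>a.\end{cases}$$

**Theorem 1.** Let $d\ge1$ and $\beta,q>0$.

1. Under (H0), $P_q(t)\asymp R_q(t)$.
2. Under (H1), if $\beta<\beta_c$ or $q\ge a$, then $P_q(t)\sim C_qR_q(t)$. The constant $C_q\in(0,\infty)$ is given in (3) and (4) below.

In particular, under (H1) and for every $q>1$,
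$$\mathbb E\Big[\frac{Z_t(q\beta)}{Z_t(\beta)^q}\Big]\sim C_q\times\begin{cases}
\varepsilon^{-\beta^2q(q-1)/2},&\beta^2<\frac{2d}{2q-1},\\[2pt]
\varepsilon^{-\beta^2q(q-1)/2}\,(\log\frac1\varepsilon)^{-1/2},&\beta^2=\frac{2d}{2q-1},\\[2pt]
\varepsilon^{\frac{(2d-\beta^2)^2}{8\beta^2}-d(q-1)}\,(\log\frac1\varepsilon)^{-3/2},&\frac{2d}{2q-1}<\beta^2<2d,\\[2pt]
\varepsilon^{-d(q-1)}\,(\log\frac1\varepsilon)^{-1},&\beta^2=2d,\\[2pt]
\varepsilon^{-d(q-1)},&\beta^2>2d.\end{cases}$$
Part 1 is the best possible under (H0). Indeed, replacing $X_t$ by $X_{t+\sin t}$ preserves (H0) and destroys this convergence.

We now describe the constants. Let
$$K(x,y)=-\log|x-y|+g(x,y),\qquad \chi(x)=g(x,x)+h(0),\qquad \psi(z)=\log(1+|z|)+h(0)-h(z).$$
Let $\Upsilon$ be the centred Gaussian field on $\mathbb R^d$ with $\Upsilon(0)=0$ and $\mathbb E(\Upsilon(z)-\Upsilon(z'))^2=2\psi(z-z')$. It exists because its covariance is the locally uniform limit of that of $X_t(u+e^{-t}z)-X_t(u)$. For $p>0$ and $q>a$, put
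$$\Lambda(p)=\lim_{n\to\infty}\sqrt n\;\mathbb E\Big[\Big(\int_{|z|\le e^n}e^{\beta\Upsilon(z)-\beta Q\psi(z)}dz\Big)^{-p}\Big],\qquad c(q)=\sqrt{\frac\pi2}\,\frac{\Gamma(a)\Gamma(q-a)}{\beta\,\Gamma(q)}\,\Lambda(q-a).\tag{1}$$
For $\beta<\beta_c$, let $M(dx)$ be $e^{\beta^2\chi(x)/2}$ times the mean-one Gaussian multiplicative chaos with kernel $K$ and parameter $\beta$. For $u$ in the interior of $D$, put
$$\Theta(u)=\lim_{n\to\infty}\sqrt n\;\mathbb E\Big[\Big(\int_{D\cap\{|x-u|>e^{-n}\}}e^{\beta QK(x,u)}M(dx)\Big)^{-a}\Big].\tag{2}$$
We prove that both limits exist in $(0,\infty)$. The constants are
$$C_q=\int_De^{q^2\beta^2\chi(u)/2}\,\mathbb E\Big[\Big(\int_De^{q\beta^2K(x,u)}M(dx)\Big)^{-q}\Big]du\qquad(\beta<\beta_c,\ q<a),\tag{3}$$
$$C_a=\begin{cases}\int_De^{Q^2\chi(u)/2}\Theta(u)\,du,&\beta<\beta_c,\\ 1,&\beta=\beta_c,\\ 1/c(1),&\beta>\beta_c,\end{cases}\qquad\quad C_q=c(q)\,C_a\quad(q>a).\tag{4}$$
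In particular, for $\beta\ge\beta_c$ they do not depend on $g$.

**Theorem 2.** Assume (H1), and let $\beta>0$ be arbitrary.

1. For $q>a$, we have $\;t\,P_q(t)/P_a(t)\to c(q)$.
2. For $\lambda\in\mathbb R$,
$$\frac{P_{a+\lambda/(\beta\sqrt t)}(t)}{P_a(t)}\longrightarrow\int_0^\infty x\,e^{-x^2/2-\lambda x}\,dx .$$
3. Let $q>a$. Sample $(X_t,u)$ from the probability measure proportional to $\big(e^{\beta X_t(u)}/Z_t(\beta)\big)^q\,d\mathbb P\,du$, with $u\in D$. Then $\mu_t(\{x:|x-u|\le\sqrt\varepsilon\})$ converges in law to $\mathrm{Beta}(q-a,a)$.

Part 3 proves the heuristic in [W] that pre-freezing is caused by rare localisation of the Gibbs measure.

To my knowledge, the following are new:

* the logarithmic corrections for general fields in all dimensions;
* the asymptotic equivalents at and beyond pre-freezing, where the tree result [CP] gives only the order of magnitude;
* the law $P_q(t)\sim c(q)/t$ at $\beta=\beta_c$;
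* Theorem 2, with the proviso that follows.

For $\beta>\beta_c$ and $q\ge1$, a positive limit for $P_q$ and a Beta law are what the known Poisson–Dirichlet picture suggests. There the contribution is the generality and the formula $c(q)/c(1)$. For $\beta\ge\beta_c$ and $q<a$, which lies outside the range of [W], we obtain only the order of magnitude.

### 1.4 Method

We use Wong's Cameron–Martin shift of size $Q$ at a point $u$. As in [DKRV, BW], the mass around $u$ then becomes an exponential functional of a Brownian motion. Its two ends contribute independently, as for weakly subcritical branching processes in random environment [ABKV].

Two tools make this work for general fields at all temperatures. The first is a limit theorem for such functionals that needs only crude moment bounds (Lemma 5). It is inspired by Brownian penalisation [RVY]. The second is a uniform approximation of $K_t$ by a covariance with exact independence properties (Lemma 6), in the spirit of [JSW].

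## 2. Gaussian preliminaries

Fix a smooth, radial, radially nonincreasing, positive definite function $\omega$ supported in the unit ball, with $0\le\omega\le\omega(0)=1$. A normalised self-convolution of a radial bump function will do. Put
$$L_{s,s'}(z)=\int_s^{s'}\omega(e^vz)\,dv.$$
Let $Y_s(x)$, for $s\ge0$ and $x\in\mathbb R^d$, be the continuous centred Gaussian field with $\mathbb E\,Y_s(x)Y_{s'}(y)=L_{0,s\wedge s'}(x-y)$.

The function $g_0(z)=L_{0,\infty}(z)+\log|z|$ extends continuously to $0$ and equals $\log|z|$ for $|z|\ge1$. With $h_0(z)=\log(1+|z|)-g_0(z)$, we have
$$L_{0,t}(z)=-\log(|z|+e^{-t})+g_0(z)+h_0(e^tz).\tag{5}$$
So $Y_t$ satisfies (H1). Define
$$\mathcal N_t=e^{(\beta Q-d)t}(1+t)^{-\kappa}.$$

We use two results from the theory of multiplicative chaos.

**(F1)** The variable $W_t=\mathcal N_t^{-1}\int_{[0,1]^d}e^{\beta Y_t(x)}dx$ converges in law to a variable with values in $(0,\infty)$. This is due to [K] for $\beta<\beta_c$, to [DRSV] for $\beta=\beta_c$, and to [MRV, Theorem 2.2] for $\beta>\beta_c$. We use only the tightness of $(\log W_t)_{t\ge0}$.

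**(F2)** Under (H1) and for $\beta<\beta_c$, the measure $e^{\beta X_t(x)-\beta^2t/2}dx$ converges in law on $D$ to $M$.

For mollifications of the field with kernel $K$, (F2) is the standard convergence theorem [B], and the limit is non-atomic. By [JS, Theorem 1.1], convergence in law of mean-one chaos measures to a non-atomic limit transfers between two sequences of Hölder fields whose covariances differ by a bounded amount that tends to zero uniformly away from the diagonal. We may assume $X_t$ is smooth here, because mollifying it at a sufficiently small scale changes its covariance by $o(1)$ and the measure by $o(1)$ in expected total variation.

The next lemma is a form of Kahane's interpolation argument.

**Lemma 3.** Let $X,X'$ be centred measurable Gaussian fields with bounded covariances that differ everywhere by at most $\delta$. Let $\nu_1,\dots,\nu_m$ be finite nonzero measures, possibly Dirac masses. For real $p_i$, put
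$$F(X)=\prod_i\Big(\int e^{\beta X}d\nu_i\Big)^{p_i},\qquad \bar p=\sum_i|p_i|.$$
Then $|\log\mathbb EF(X)-\log\mathbb EF(X')|\le\frac12\beta^2(\bar p^2+2\bar p)\,\delta$.

*Proof.* Suppose first that the $\nu_i$ have finite support. Let $\pi_i$ be the probability measure proportional to $e^{\beta X}\nu_i$. Differentiating in the values of the field gives
$$\partial_x\partial_yF=\beta^2F\Big[\sum_{i,j}p_ip_j\pi_i(x)\pi_j(y)+\sum_ip_i\pi_i(x)\big(\mathbf 1_{x=y}-\pi_i(y)\big)\Big].$$
Hence $\sum_{x,y}|\partial_x\partial_yF|\le\beta^2(\bar p^2+2\bar p)F$. Take $X$ and $X'$ independent, and let $f(s)=\mathbb EF(\sqrt sX+\sqrt{1-s}X')$. Gaussian integration by parts gives $|f'|\le\frac12\beta^2(\bar p^2+2\bar p)\delta f$, which proves the claim.

In general, replace each $\nu_i$ by an empirical measure of independent samples, scaled to have the same mass. The integrals converge almost surely. By Jensen's inequality, each of their positive and negative moments is bounded uniformly in the sample size. So the expectations converge. ∎

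**Lemma 4.** There is $\theta\in(0,1]$ with the following property. Let $t\ge0$, and let $\mathcal A\subset[-C_0,C_0]^d$ be a Borel set containing a cube of side $1/C_0$. Let $X$ be a centred measurable Gaussian field on $\mathcal A$ whose covariance is within $C_0$ of $-\log(|x-y|+e^{-t})$. Then $W=\mathcal N_t^{-1}\int_{\mathcal A}e^{\beta X}$ satisfies
$$\mathbb EW^\theta\le C,\qquad \mathbb EW^{-p}\le C(p)\quad\text{for all }p>0.$$
The constants depend only on $d,\beta,C_0$ and $p$.

*Proof.* By Lemma 3, we may replace $X$ by $Y_t$ for the first bound and by $Y_t(C_0\,\cdot)$ for the second. Covering $\mathcal A$ by unit cubes, or restricting to a subcube, reduces both bounds to the case $W=W_t$.

By (F1), choose $C_1$ such that $\mathbb P(|\log W_t|>C_1)\le\frac14$ for all $t$. For $s\ge1$, the unit cube contains $n_s\ge(e^s/4)^d$ cubes of side $e^{-s}$ at mutual distances at least $e^{-s}$. On these cubes, $Y_{t+s}-Y_s$ gives independent rescaled copies of $Y_t$. Since $e^{-ds}\mathcal N_t/\mathcal N_{t+s}\ge e^{-\beta Qs}$, we obtain
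$$W_{t+s}\ge e^{-\beta Qs-\beta\|Y_s\|}\max_{i\le n_s}W_t^{(i)}.\tag{6}$$
Here the $W_t^{(i)}$ are independent copies of $W_t$, and $\|Y_s\|=\sup_{[0,1]^d}|Y_s|$. Dudley's bound and Gaussian concentration give
$$\mathbb E\|Y_s\|\le Cs,\qquad \mathbb P(\|Y_s\|>Cs+y)\le e^{-y^2/2s}.$$

*Upper tail.* By (6) and Markov's inequality, $\max_iW_t^{(i)}\le e^{C_2s}$ with probability at least $\frac12$, for some constant $C_2$. Hence $\mathbb P(W_t>e^{C_2s})\le(\log2)/n_s\le Ce^{-ds}$. This gives the first bound for $\theta<d/C_2$.

*Lower tail.* Let $y$ be large and $s=\sqrt y$. If $t\ge s$, apply (6) with $t-s$ in place of $t$:
$$\mathbb P(W_t<e^{-y})\le4^{-n_s}+\mathbb P(\beta\|Y_s\|>y-C_1-\beta Qs)\le Ce^{-cy^{3/2}}.$$
If $t<s$, Jensen's inequality gives $\log W_t\ge-\beta Qs+\beta\int_{[0,1]^d}Y_t$. The integral is Gaussian with variance at most $s$, so the same bound holds. ∎

## 3. Exponential functionals of Brownian motion

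Let $\rho(x)=xe^{-x^2/2}\mathbf 1_{x>0}$, and let $\gamma_v$ be the centred Gaussian density with variance $v$.

**Lemma 5.** Let $B$ be a standard Brownian motion on $[0,N]$, with $N\in\mathbb N$. Let $(\mathcal F_k)_{k\le N}$ be a filtration such that $B|_{[0,k]}$ is $\mathcal F_k$-measurable and $B_{k+\cdot}-B_k$ is independent of $\mathcal F_k$. Let
$$U_n=\sum_{k=1}^ne^{\beta B_k}\xi_k,$$
where $\xi_k>0$ is $\mathcal F_k$-measurable. Assume that, for some $\theta>0$,
$$\mathbb E\xi_k^\theta+\mathbb E\xi_k^{-\theta}\le C_0k^{C_0},\qquad \mathbb EU_1^{-p}\le C(p)\quad\text{for all }p>0.\tag{7}$$
Then for each $p>0$ there is a number $A$ such that, for all $1\le n\le N$ and all Borel $\phi$ with $|\phi|\le1$,
$$\Big|\sqrt n\,\mathbb E\big[U_n^{-p}\phi(-B_n/\sqrt n)\big]-A\int\phi\rho\Big|\le Cn^{-1/9}.\tag{8}$$
Moreover, $1/C\le A\le C$ whenever $N\ge C$. The constant $C$ depends only on $\beta,p,\theta$ and the constants in (7).

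No independence among the $\xi_k$ is assumed.

*Proof.* Call a quantity *negligible* if it is $O(n^{-j})$ for every $j$. Put $\ell=\ell_n=n^{1/50}$. Let $\mathcal G_n$ be the event that, for every $k\le n$, we have $|\log\xi_k|\le\beta\ell$ and the oscillation of $B$ on $[k-1,k]$ is at most $\ell$.

By (7), $\mathbb P(\mathcal G_n^c)$ is negligible. Since $U_k^{-p}\le U_1^{-p}$, the Cauchy–Schwarz inequality shows that $\mathcal G_n^c$ contributes negligibly to every expectation below. On $\mathcal G_n$ we have $U_1\ge e^{-2\beta\ell}$ and, for $k\le n$:

* **(a)** if $\max_{[0,k]}B\ge3\ell$, then $U_k\ge e^{\beta\ell}$;
* **(b)** if $B_k\le-4\ell$, then $U_k-U_{k-1}\le e^{-3\beta\ell}\le e^{-\beta\ell}U_1$.

*Step 1: crude bounds.* We have $\mathbb P(\max_{[0,n]}B<3\ell)\le C\ell/\sqrt n$. By (a) and Hölder's inequality, $\mathbb EU_n^{-p}\le C(\ell/\sqrt n)^{9/10}$. Using (a) again, we obtain
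$$\mathbb EU_n^{-p}\le Cn^{-2/5},\qquad \mathbb E[B_n^+U_n^{-p}]\le Cn^{-1/3}.\tag{9}$$

*Step 2: an almost conserved quantity.* Put $\alpha_n=\mathbb E[-B_nU_n^{-p}]$. For $n/2\le m\le n$, the martingale property of $B$ gives
$$\alpha_n-\alpha_m=\sum_{k=m+1}^n\mathbb E\big[B_k(U_{k-1}^{-p}-U_k^{-p})\big].$$
On $\mathcal G_n$, the inequality $B_k\ge4\ell$ forces $B_{k-1}\ge3\ell$, so this case contributes negligibly by (a). If $B_k\le-4\ell$, then (b) gives $U_{k-1}^{-p}-U_k^{-p}\le pe^{-\beta\ell}U_1^{-p}$, which is also negligible.

By telescoping, the remaining terms contribute at most $4\ell\,\mathbb EU_m^{-p}\le Cm^{-1/3}$ in absolute value. Summing over dyadic blocks gives
$$|\alpha_N-\alpha_m|\le Cm^{-1/3}\qquad(1\le m\le N).\tag{10}$$
Define $A=\sqrt{2/\pi}\,\alpha_N$. Taking $m=1$ shows that $|A|\le C$.

*Step 3: proof of (8).* We may assume that $n$ is large and $0\le\phi\le1$. Let $m=\lceil n^{1/3}\rceil$ and
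$$T_\pm=\mathbb E\Big[U_m^{-p}\phi(-B_n/\sqrt n);\ \max_{[m,n]}B<\pm4\ell\Big].$$
By (a) and (b), the expectation in (8) lies between $T_-$ and $T_+$, up to negligible errors.

Consider Brownian motion started at $x\ge0$ and killed at $0$. Its position at time $v$, divided by $\sqrt v$, has density $\gamma_1(y-x/\sqrt v)-\gamma_1(y+x/\sqrt v)$ on $y>0$. By Taylor's formula, this density equals
$$\sqrt{\tfrac2{\pi v}}\;x\,\rho(y)+O(x^2/v)\quad\text{in }L^1(dy).$$
Apply this to $\pm4\ell-B$, conditionally on $\mathcal F_m$, with $x=(\pm4\ell-B_m)^+$ and $v=n-m$. A shift by $4\ell/\sqrt n$ and a dilation by $\sqrt{v/n}$ change $\rho$ by $O(\ell/\sqrt n)$ in $L^1$. Therefore
$$\sqrt n\,T_\pm=\sqrt{\tfrac2\pi}\;\mathbb E[xU_m^{-p}]\Big(\int\phi\rho+O(\ell/\sqrt n)\Big)+O\big(n^{-1/2}\,\mathbb E[x^2U_m^{-p}]\big).$$
The last term is $O(m/\sqrt n)=O(n^{-1/6})$. Since $|x+B_m|\le4\ell+B_m^+$, the bounds (9) and (10) give
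$$\mathbb E[xU_m^{-p}]=\alpha_N+O(\ell m^{-2/5}+m^{-1/3})=\alpha_N+O(n^{-1/9}).$$
This proves (8).

*Step 4: positivity.* The process $\pi_k=(1-B_k)\mathbf 1\{\max_{[0,k]}B<1\}$ is a nonnegative martingale with mean one. Let $\mathbb P^*=\pi_N\mathbb P$. The density of $1-B_k$ killed at $0$ is at most $yk^{-3/2}$ at the point $y$. So (b), used with $n=k$, gives
$$\mathbb E^*[1\wedge(U_k-U_{k-1})]\le\mathbb E[\pi_k;\,B_k>-4\ell_k]+Ck^{-2}\le C\ell_k^3k^{-3/2}.$$
This is summable. Hence there is a constant $k_0$ such that $\mathbb P^*(U_N-U_{k_0}\ge1)\le\frac14$ whenever $N\ge k_0$.

For a large constant $C_1$, we also have
$$\mathbb P^*(U_{k_0}>C_1)\le\|\pi_{k_0}\|_2\,\mathbb P(U_{k_0}>C_1)^{1/2}\le\tfrac14 .$$
Thus $\mathbb E[\pi_NU_N^{-p}]\ge c>0$. Since $\pi_N\le1-B_N+B_N^+$, the bounds (9) give $\alpha_N\ge c-CN^{-1/3}$. ∎

## 4. A model field

In Sections 4 and 5 we assume (H1) and fix a pair $(\Omega,u)$ of one of two types:

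* $\Omega=D$, and $u$ is an interior point of $D$;
* $\Omega=[0,1]^d$ and $u=0$.

The second type is used only for dominated convergence. We translate coordinates so that $u=0$. In both cases $\Omega$ contains a unit cube with a vertex at $0$. Near $0$, the set $\Omega$ coincides with a cone $\mathcal C$, equal to $\mathbb R^d$ or $[0,\infty)^d$ respectively.

Let $B_s=Y_s(0)$, a standard Brownian motion, and let $\sigma(x)=\log(1/|x|)$. Given $r>0$ and $t>2r$, let $\tau(x)$ be the point of $[r,t-r]$ nearest to $\sigma(x)-r$, with $\tau(0)=t-r$.

**Lemma 6.** For every $\delta>0$ there exist $r>0$ and centred Gaussian fields $G$ and $H$, not depending on $t$, such that:

* $G$, $H$ and $Y$ are independent;
* $G$ has bounded covariance on $\Omega$ and is constant near $0$;
* $H$ is stationary, with continuous, compactly supported covariance;
* for all large $t$, the covariance of
$$X_t'(x)=G(x)+\big[B_{\tau(x)}-B_r\big]+\big[Y_{t-r}(x)-Y_{\tau(x)}(x)\big]+H(e^tx)\tag{11}$$
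is within $\delta$ of $K_t$ on $\Omega\times\Omega$.

*Proof.* By (5), we can rewrite (H1), for any fixed $r$, as
$$K_t(x,y)=\big[L_{0,r}(x-y)+g_1(x,y)\big]+L_{r,t-r}(x-y)+\big[L_{-r,0}+h_1\big](e^t(x-y))+o(1).$$
Here $g_1$ and $h_1$ are continuous, and $h_1$ vanishes at infinity. We show that, for all large $r$, each of the three terms can be approximated to within $\delta/4$.

Let $T_\lambda$ be convolution with the probability density proportional to $\omega(\cdot/\lambda)$. Its Fourier multiplier takes values in $[0,1]$.

*First term.* For small $\lambda$, the covariance of $T_\lambda X_t$ on $\Omega$ converges to $T_\lambda^2L_{0,\infty}+(T_\lambda\otimes T_\lambda)g_1$. This kernel is therefore positive definite. So is $(1-T_\lambda^2)L_{0,r}$. Their sum is the continuous covariance
$$L_{0,r}+(T_\lambda\otimes T_\lambda)g_1+T_\lambda^2L_{r,\infty},\qquad\text{where }\|T_\lambda^2L_{r,\infty}\|_\infty\le C_\lambda e^{-dr}.$$
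It is uniformly close to $L_{0,r}+g_1$ if we take first $\lambda$ small and then $r$ large. Take a field with this covariance, and replace its values in a small ball around $0$ by its value at $0$. This changes the covariance arbitrarily little and defines $G$.

*Third term.* Locally uniformly, the field $z\mapsto X_t(e^{-t}z)$ has covariance $(L_{-t,0}+h_1)(z-z')+g_1(0,0)+o(1)$. Apply $1-T_\lambda$ to this field and let $t\to\infty$. Since $\|(1-T_\lambda)^2\omega(e^s\cdot)\|_\infty\le C\lambda e^s$, we obtain a continuous positive definite function, vanishing at infinity, of the form
$$(1-T_\lambda)^2(L_{-r,0}+h_1)+O(\lambda e^{-r}).$$
Add the positive definite function $(1-(1-T_\lambda)^2)L_{-r,0}$. The result is
$$L_{-r,0}+(1-T_\lambda)^2h_1+O(\lambda e^{-r}).$$
As $\lambda\to\infty$ we have $\|T_\lambda h_1\|_\infty\to0$. So the result is uniformly close to $L_{-r,0}+h_1$ if we take first $\lambda$ large and then $r$ large. Multiplying it by $\omega(\cdot/r')$, with $r'$ large, gives the covariance of $H$.

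*Middle term.* Put $x_s=0$ if $|x|\le e^{-s-r}$, and $x_s=x$ otherwise. The sum of the two brackets in (11) has covariance $\int_r^{t-r}\omega(e^s(x_s-y_s))\,ds$. Since $\int e^s|x-x_s|\,ds\le e^{-r}$, this differs from $L_{r,t-r}(x-y)$ by at most $2\|\nabla\omega\|_\infty e^{-r}$. ∎

## 5. Asymptotics at a fixed point

Put $Z=\int_\Omega e^{\beta X_t}$. For integers $j\ge0$, define
$$I_{q,j}=e^{-d(q-1)t}\,\mathbb E\Big[\frac{e^{q\beta X_t(u)}}{Z^q}\Big(\frac1Z\int_{\Omega\cap\{|x-u|\le e^{-t/2}\}}e^{\beta X_t}\Big)^j\Big],\qquad I_q=I_{q,0}.$$
Let $\Lambda_{\mathcal C}$ be defined as in (1), with the integral restricted to $\mathcal C$.

**Proposition 7.** As $t\to\infty$, the following hold.

1. $I_a\asymp R_a$.
2. For $q>a$, the limit $\Lambda_{\mathcal C}(q-a)$ exists in $(0,\infty)$, and
$$\frac{t\,I_{q,j}}{I_a}\to\sqrt{\frac\pi2}\,\frac{\Gamma(a)\Gamma(q-a+j)}{\beta\,\Gamma(q+j)}\,\Lambda_{\mathcal C}(q-a).$$
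3. $I_{a+\lambda/(\beta\sqrt t)}/I_a\to\int e^{-\lambda x}\rho(x)\,dx$ for every real $\lambda$.
4. If $\beta<\beta_c$ and $\Omega=D$, then $\Theta(u)$ exists in $(0,\infty)$ and $I_a\sim e^{Q^2\chi(u)/2}\Theta(u)R_a$.

The proof occupies the rest of this section.

### 5.1 Change of measure

Let $\tilde X=X_t+QK_t(\cdot,0)$, and define
$$\nu(dx)=\mathcal N_t^{-1}e^{\beta\tilde X(x)}\mathbf 1_\Omega(x)\,dx,\qquad e^{\beta S}=e^{-dt}\mathcal N_t^{-1}e^{\beta\tilde X(0)},\qquad \tilde w=\frac{\nu(|x|\le e^{-t/2})}{\nu(\Omega)}.$$
Apply the Cameron–Martin formula to the factor $e^{QX_t(0)}$. Since $Q=a\beta$, this gives
$$I_{q,j}=\Pi_t\;\mathbb E\big[e^{(q-a)\beta S}\,\nu(\Omega)^{-q}\,\tilde w^j\big],\qquad \Pi_t=e^{-\Delta t}(1+t)^{\kappa a}e^{Q^2(K_t(0,0)-t)/2}.\tag{12}$$
Let $N=\lceil t\rceil$. Define the outer and inner masses by
$$U_n=\nu(|x|>e^{-n})\quad(1\le n<N),\qquad U_N=\nu(\Omega),$$
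$$V_n=e^{-\beta S}\,\nu(|x|\le e^{n-t})\quad(1\le n\le t/2),$$
and put $U_0=V_0=0$. For large $t$,
$$V_n=\int_{\mathcal C\cap\{|z|\le e^n\}}e^{\beta(\tilde X(e^{-t}z)-\tilde X(0))}dz.\tag{13}$$

**In Sections 5.2–5.4 we fix $\delta$ and replace $X_t$ by the model field (11).** We still write $X_t$ and $K_t$ for this field and its covariance. It satisfies (H0), and (12) remains valid. Constants may depend on $\delta$ and $u$, but not on $t$.

### 5.2 Lemma 5 applies at both ends

From (11),
$$\operatorname{Cov}(X_t(x),B_s)=\int_{[r,t-r]\cap[0,s]}\omega(e^vx_v)\,dv=\min(s,\sigma(x),t)+O(1).\tag{14}$$
The integrand vanishes for $v>\sigma(x)$. It follows from (14) that, for $0\le s\le t+1$ and $|x|,|y|\le Ce^{-s}$,
$$\operatorname{Cov}(X_t(x)-B_s,\,X_t(y)-B_s)=-\log\big(e^s|x-y|+e^{-(t-s)^+}\big)+O(1).\tag{15}$$

*The outer end.* For $k<N$, let $\mathcal F_k$ be generated by $B|_{[0,k]}$ and by $X_t(x)$ for $|x|>e^{-k}$. Let $\mathcal F_N$ be the full $\sigma$-field. By (14), the increments of $B$ after time $k$ are independent of $\mathcal F_k$.

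Put $\xi_k=e^{-\beta B_k}(U_k-U_{k-1})$, and let $\mathcal A_k\subset\Omega$ be the region whose $\nu$-mass is $U_k-U_{k-1}$. The sets $e^k\mathcal A_k$ are uniformly bounded, and each contains a cube of fixed size. On $\mathcal A_k$ we have $\tilde X=X_t+Qk+O(1)$. By (15), up to deterministically bounded factors,
$$\xi_k\asymp e^{(\beta Q-d)k}\,\frac{\mathcal N_{(t-k)^+}}{\mathcal N_t}\,W\asymp\Big(\frac{1+t}{1+(t-k)^+}\Big)^\kappa W,$$
where $W$ is a variable of the kind treated in Lemma 4. The last prefactor lies in $[1,(1+k)^\kappa]$. So (7) holds uniformly in $t$.

Let $A_t$ be the number given by Lemma 5 for $(B,U)$ and the exponent $a$. Then $A_t\asymp1$. By (12) and (8) with $n=N$,
$$I_a=(1+o(1))\,\Pi_t\,t^{-1/2}A_t.\tag{16}$$

*The inner end.* Put $\hat B_s=B_{t-r-s}-B_{t-r}$ and $\zeta_0=G(0)+H(0)-B_r$, so that $X_t(0)=B_{t-r}+\zeta_0$. Let $t$ be large, $k\le t/2$ and $|x|\le e^{k-t}$. Then $G(x)=G(0)$ and $\tau(x)\ge t-r-k$, and
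$$X_t(x)-X_t(0)=B_{\tau(x)}-B_{t-r}+Y_{t-r}(x)-Y_{\tau(x)}(x)+H(e^tx)-H(0).\tag{17}$$
Let $\hat{\mathcal F}_k$ be generated by $H$ and by the increments of $Y$ over $[t-r-k,t-r]$. Then $V_k$ and $\hat B|_{[0,k]}$ are $\hat{\mathcal F}_k$-measurable. The later increments of $\hat B$ are independent of $\hat{\mathcal F}_k$.

Next,
$$X_t(x)-X_t(0)-\hat B_k=X_t(x)-B_{t-r-k}-\zeta_0,$$
and $\zeta_0$ has bounded covariance with every variable on the right. By (15), in the coordinate $z=e^{t-k}x$ this field has covariance $-\log(|z-z'|+e^{-k})+O(1)$. On the region defining $V_k-V_{k-1}$, we have $K_t(x,0)-K_t(0,0)=-k+O(1)$. Hence
$$e^{-\beta\hat B_k}(V_k-V_{k-1})\asymp e^{(d-\beta Q)k}\mathcal N_k\,W=(1+k)^{-\kappa}W,$$
again with $W$ as in Lemma 4. So Lemma 5 applies to $(\hat B,V)$ up to time $\lfloor t/2\rfloor$. For $q>a$, put $p=q-a$, and let $\hat A_t\asymp1$ be the resulting number for the exponent $p$.

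### 5.3 Joining the two ends

We prove that, for $q>a$,
$$I_{q,j}=(1+o(1))\,\Pi_t\,t^{-3/2}A_t\hat A_t\,\sqrt{\frac\pi2}\,\frac{\Gamma(a)\Gamma(p+j)}{\beta\,\Gamma(q+j)}.\tag{18}$$
Fix $\eta>0$. Let $n=\lfloor t/(2+\eta)\rfloor$ and $v=t-r-2n$, so that $v\sim\eta n$. Write
$$U=U_n,\qquad V=V_n,\qquad b=-B_n/\sqrt n,\qquad \hat b=-\hat B_n/\sqrt n,\qquad J=B_{n+v}-B_n.$$

*Independence.* For large $t$, the pairs $(U,b)$ and $(V,\hat b)$ are independent. Indeed, by (17), the second pair involves only $H(e^t\cdot)$ and the increments of $Y$ after time $t-r-n$, at points of the ball $|x|\le e^{n-t}$. These fields have correlation range $O(e^{n-t})$, which is much smaller than $e^{-n}$. The first pair involves only $G$, the path $B|_{[0,n]}$, and the fields at points with $|x|>e^{-n}$.

By (14) and (17), the path $(B_s-B_n)_{n\le s\le n+v}$ is independent of $(U,b,V,\hat b,\zeta_0)$.

We have $S=B_{t-r}+\zeta$, where $\zeta-\zeta_0$ is deterministic and $O(\log t)$. Therefore
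$$J=S-\zeta+\sqrt n\,(b-\hat b),\qquad B_{n+v}=S-\zeta-\sqrt n\,\hat b.\tag{19}$$

*The expectation without the middle region.* Put
$$w=\frac{e^{\beta S}V}{U+e^{\beta S}V},\qquad \Phi=\frac{e^{p\beta S}}{(U+e^{\beta S}V)^q}=U^{-a}V^{-p}\,w^p(1-w)^a .$$
Condition on $(U,b,V,\hat b,\zeta)$ and change variables from $J$ to $w$. Then
$$S=s_w:=\frac1\beta\log\frac{wU}{(1-w)V},\qquad dJ=\frac{dw}{\beta w(1-w)}.$$
This gives the exact formula
$$\mathbb E[\Phi w^j]=\frac1\beta\int_0^1w^{p+j-1}(1-w)^{a-1}\,\mathbb E\Big[U^{-a}V^{-p}\,\gamma_v\big(s_w-\zeta+\sqrt n(b-\hat b)\big)\Big]dw.\tag{20}$$

Fix $w\in(0,1)$. The event $|s_w-\zeta|>t^{1/4}$ contributes negligibly to the inner expectation, for two reasons. First, the events $|\zeta|>t^{1/5}$ and $\min(U,V)<e^{-t^{1/5}}$ have negligible probability, while $U^{-a}V^{-p}$ is bounded in $L^2$. Second, if $\max(U,V)>e^{t^{1/5}}$, then one of the factors $U^{-a},V^{-p}$ is negligible and the other is bounded in $L^1$.

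When $|s_w-\zeta|\le t^{1/4}$, the density in (20) equals $n^{-1/2}(\gamma_\eta(b-\hat b)+o(1))$, uniformly. By (8) and independence, the measure
$$n\,\mathbb E\big[U^{-a}V^{-p};\,(b,\hat b)\in\cdot\,\big]$$
is within $o(1)$ of $A_t\hat A_t\,\rho\otimes\rho$ in total variation. Since $\gamma_v\le v^{-1/2}$, dominated convergence in $w$ gives
$$n^{3/2}\,\mathbb E[\Phi w^j]=A_t\hat A_t\,\frac{\Gamma(a)\Gamma(p+j)}{\beta\,\Gamma(q+j)}\iint\rho(x)\rho(y)\gamma_\eta(x-y)\,dx\,dy+o(1).\tag{21}$$

*A barrier in the middle.* Let $\mathcal B=\{\max_{[n,n+v]}B<-t^{1/4}\}$. By the reflection principle, restricting to $\mathcal B$ replaces the density in (20) by $\gamma_v(x'-y')-\gamma_v(x'+y')$, where
$$x'=(-t^{1/4}-B_n)^+,\qquad y'=(-t^{1/4}-B_{n+v})^+.$$
By (19), when $|s_w-\zeta|\le t^{1/4}$ we have $x'/\sqrt n=b^++o(1)$ and $y'/\sqrt n=\hat b^++o(1)$. So the argument for (21) also computes $\mathbb E[\Phi;\mathcal B]$. Subtracting gives
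$$n^{3/2}\,\mathbb E[\Phi;\mathcal B^c]=A_t\hat A_t\,\frac{\Gamma(a)\Gamma(p)}{\beta\,\Gamma(q)}\iint\rho(x)\rho(y)\gamma_\eta(x+y)\,dx\,dy+o(1).\tag{22}$$

*Restoring the middle region.* We have
$$0\le\nu(\Omega)-U-e^{\beta S}V\le\sum_{n<k\le N-n}e^{\beta B_k}\xi_k,\qquad N-n\le n+v+r+1.$$
Let $\mathcal G_N$ be the good event for $(B,U)$ from the proof of Lemma 5. On $\mathcal B\cap\mathcal G_N$, the sum is at most
$$N\exp\big(-\beta t^{1/4}+(r+5)\beta\ell_N\big)\,U=o(1)\,U.$$

Put $\Phi^*=e^{p\beta S}\nu(\Omega)^{-q}$. Both $\Phi^*\tilde w^j$ and $\Phi w^j$ lie in $[0,\Phi]$. On $\mathcal B\cap\mathcal G_N$ they differ by $o(1)\Phi$, because $e^{n-t}\le e^{-t/2}\le e^{-n}$. Hence
$$\big|\mathbb E[\Phi^*\tilde w^j]-\mathbb E[\Phi w^j]\big|\le o(1)\,\mathbb E\Phi+\mathbb E[\Phi;\mathcal B^c]+\mathbb E[\Phi;\mathcal G_N^c].$$
The last term is negligible, since $\Phi\le U_1^{-a}V_1^{-p}$.

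Now let $t\to\infty$ and then $\eta\to0$. The double integral in (22) tends to $0$. The one in (21) tends to $\int\rho^2=\sqrt\pi/4$, and $(t/n)^{3/2}$ tends to $2^{3/2}$. Since $2^{3/2}\sqrt\pi/4=\sqrt{\pi/2}$, formula (12) gives (18).

### 5.4 The crossover window

Let $q=a+\lambda/(\beta\sqrt t)$. By (12),
$$\frac{I_q}{\Pi_t}=\mathbb E\big[U_N^{-q}e^{\lambda S/\sqrt t}\big]=\mathbb E\Big[U_N^{-a}\exp\Big(\frac{\lambda\,(S-\beta^{-1}\log U_N)}{\sqrt t}\Big)\Big].$$
The factors $U_N^{-q}$ and $e^{\lambda S/\sqrt t}$ have bounded moments of every positive order. The variable $S-B_N$ is Gaussian, with bounded variance and mean $O(\log t)$. As in Section 5.3, we may therefore impose or remove the conditions
$$|S-B_N|\le t^{1/4},\qquad|\log U_N|\le t^{1/4},\qquad|B_N|\le\sqrt N(\log t)^{2/3}$$
at negligible cost. Under these conditions, the exponential equals $(1+o(1))e^{\lambda B_N/\sqrt N}$.

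Apply (8) with $n=N$ and $\phi(x)=e^{-\lambda x}\mathbf 1\{|x|\le(\log t)^{2/3}\}$. Since $\|\phi\|_\infty=t^{o(1)}$, the error is $t^{-1/9+o(1)}$. Thus
$$I_{a+\lambda/(\beta\sqrt t)}=(1+o(1))\,\Pi_t\,t^{-1/2}A_t\int e^{-\lambda x}\rho(x)\,dx.\tag{23}$$

### 5.5 Return to the original field

By Lemma 3, for large $t$, each of
$$I_{q,j},\qquad\Pi_t,\qquad\mathbb EU_n^{-a},\qquad\mathbb EV_n^{-p}$$
changes by a factor in $[e^{-C\delta},e^{C\delta}]$ when the model is replaced by the original field. For the last two quantities we also use that the deterministic shifts differ by at most $2Q\delta$. Here $C$ does not depend on $\delta$, $n$ or $t$, and it is locally bounded in $q$.

Since $\Pi_tt^{-1/2}\asymp R_a$, part 1 of the proposition follows from (16). Part 3 follows from (16) and (23) on letting $\delta\to0$.

For part 2, let $\Lambda_n$ be the $n$-th term of the sequence defining $\Lambda_{\mathcal C}(p)$. For the original field and fixed $n$, formula (13), (H1) and Lemma 3 give $\sqrt n\,\mathbb EV_n^{-p}\to\Lambda_n$. Applying (8) to the model, we obtain for large $n$
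$$\limsup_{t\to\infty}|\log\hat A_t-\log\Lambda_n|\le C\delta+C_\delta n^{-1/9}.\tag{24}$$
The sequence $\Lambda_n$ does not depend on $\delta$, and $\hat A_t$ does not depend on $n$. So (24) shows that $\log\Lambda_n$ is a Cauchy sequence. Hence $\Lambda_{\mathcal C}(p)$ exists in $(0,\infty)$, and
$$\limsup_{t\to\infty}|\log\hat A_t-\log\Lambda_{\mathcal C}(p)|\le C\delta.$$
Dividing (18) by (16) and letting $\delta\to0$ proves part 2.

For part 4, let $\Theta_n(u)$ be the $n$-th term in (2). For the original field and fixed $n$, (F2) gives $\sqrt n\,\mathbb EU_n^{-a}\to\Theta_n(u)$. Indeed, $K_t(\cdot,u)\to K(\cdot,u)$ uniformly away from $u$, the measure $M$ almost surely does not charge a given sphere, and Lemma 4 gives uniform integrability. Thus (24) holds with $(A_t,\Theta_n(u))$ in place of $(\hat A_t,\Lambda_n)$.

The same Cauchy argument, together with (16) and $K_t(u,u)-t\to\chi(u)$, proves part 4. ∎

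## 6. Proofs of the theorems

Write $I_{q,j}(t,u)$ for the quantity of Section 5 with $\Omega=D$. Then $P_q(t)=\int_DI_q(t,u)\,du$.

### 6.1 Proof of Theorem 2

Every $u\in D$ is a vertex of a unit cube contained in $D$. Restrict the partition function to this cube and apply Lemma 3. This gives
$$I_{q,j}(t,u)\le I_q(t,u)\le C\,I_q^\circ(t),$$
where $I_q^\circ$ is the quantity for the field $Y_t$ with $\Omega=[0,1]^d$ and $u=0$. The constant is uniform in $u$ and locally uniform in $q$.

Apply Proposition 7 to $I^\circ$. It follows that
$$\frac{I_a(t,u)}{R_a(t)},\qquad\frac{t\,I_{q,j}(t,u)}{R_a(t)}\quad(q>a),\qquad\frac{I_{a+\lambda/(\beta\sqrt t)}(t,u)}{R_a(t)}$$
are bounded uniformly in $u\in D$ and large $t$.

Proposition 7(1) and Fatou's lemma now give $P_a\asymp R_a$. By dominated convergence, Proposition 7(3) integrates to part 2 of the theorem. Similarly, Proposition 7(2) integrates to
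$$\frac t{P_a(t)}\int_DI_{q,j}(t,u)\,du\to c(q)\,\frac{\Gamma(q-a+j)\,\Gamma(q)}{\Gamma(q-a)\,\Gamma(q+j)}.$$
The case $j=0$ is part 1. The last fraction is the $j$-th moment of $\mathrm{Beta}(q-a,a)$. Dividing by the case $j=0$ proves part 3 by the method of moments. ∎

### 6.2 Proof of Theorem 1 for $q\ge a$

Assume (H1). We have shown that $P_a\asymp R_a$, and that $P_q\sim c(q)P_a/t$ for $q>a$. It remains to identify $\lim P_a/R_a$.

* If $\beta<\beta_c$, integrate Proposition 7(4) by dominated convergence.
* If $\beta=\beta_c$, then $a=1$ and $P_1=R_1=1$ identically.
* If $\beta>\beta_c$, then $a<1$ and $R_a=t$. Since $P_1=1$, Theorem 2(1) with $q=1$ gives $P_a\sim t/c(1)$.

This proves part 2, with the constants (4).

Under (H0), Lemma 3 shows that $I_q(t,u)$ is comparable, uniformly in $u$, to the same quantity for $Y_t$. Since $Y_t$ satisfies (H1), part 1 follows.

### 6.3 Proof of Theorem 1 for $q<a$

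Assume (H0). Apply the Cameron–Martin formula to the whole factor $e^{q\beta X_t(u)}$. Uniformly in $u$, this gives
$$I_q(t,u)=(1+o(1))\,R_q(t)\,e^{q^2\beta^2(K_t(u,u)-t)/2}\;\mathbb E\mathcal T_t^{-q},\qquad \mathcal T_t=\mathcal N_t^{-1}\int_De^{\beta X_t(x)+q\beta^2K_t(x,u)}dx.$$
Since $K_t\ge-C$, Lemma 4 bounds all negative moments of $\mathcal T_t$, uniformly in $t$ and $u$.

Let $\mathcal T_{t,k}$, for $1\le k\le N$, be the contribution to $\mathcal T_t$ of the region $\mathcal A_k$ of Section 5.2, centred at $u$. On this region $K_t(x,u)=k+O(1)$. By Lemma 3, we may compare $z\mapsto X_t(u+e^{-k}z)$ with $Y_{(t-k)^+}(z)$ plus an independent $N(0,k)$ variable. For small enough $\vartheta\in(0,\theta]$, Lemma 4 then gives
$$\mathbb E\mathcal T_{t,k}^\vartheta\le C(1+k)^{\kappa\vartheta}\exp\big(-\vartheta\beta^2(a-q)k+\tfrac12\vartheta^2\beta^2k\big)\le Ce^{-ck}.\tag{25}$$
Hence $\mathbb E\mathcal T_t^\vartheta\le C$, and Jensen's inequality gives $\mathbb E\mathcal T_t^{-q}\ge c>0$. This proves part 1.

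Finally, assume (H1) and $\beta<\beta_c$. By (F2), the contribution of $\{|x-u|>e^{-n}\}$ to $\mathcal T_t$ converges in law to the corresponding integral against $M$. By (25), the remaining contribution tends to $0$ in probability as $n\to\infty$, uniformly in $t>n$.

So $\mathcal T_t$ converges in law to the finite, positive variable $\int_De^{q\beta^2K(x,u)}M(dx)$. Uniform integrability and dominated convergence in $u$ give (3). ∎
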